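\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\prob}{Prob_\Sigma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Let $n\ge 3$ and let $\T_n$ be the group of automorphisms of $F_n$ which act trivially on its abelianization. Lubotzky and Meiri showed that the elements of $\T_n$ which fail to be iwip or fail to be hyperbolic form an exponentially small set. We give a short self-contained proof which needs no sieve, no expanders and no train tracks.
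\end{abstract}

\title[The Torelli subgroup of $\aut(F_n)$ without sieve]{Generic elements of the Torelli subgroup of $\aut(F_n)$ without sieve methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group generated by a finite set $\Sigma=\Sigma^{-1}$, and let $w_k$ be the product of $k$ elements of $\Sigma$ chosen uniformly and independently. Thus, for $Z\subseteq\Gamma$,
$$\prob(w_k\in Z)=|\Sigma|^{-k}\cdot\#\{(s_1,\ldots,s_k)\in\Sigma^k : s_1\cdots s_k\in Z\}.$$
As in \cite{LuMe3}, we call $\Sigma$ \emph{admissible} when its Cayley graph is not bipartite, and we call $Z$ \emph{exponentially small} when for each admissible $\Sigma$ there are $c,\alpha>0$ with $\prob(w_k\in Z)\le ce^{-\alpha k}$ for every $k$.\footnote{Our argument works for bipartite Cayley graphs as well.}

Rivin \cite{Ri1} and Kowalski \cite{Ko} used the action on homology to show that the mapping classes of a surface which are not pseudo-Anosov form an exponentially small set. Malestein and Souto \cite{MS} and Lubotzky and Meiri \cite{LuMe2} obtained the same conclusion inside the Torelli group by passing to double covers.

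For automorphisms of the free group $F_n$, the role of pseudo-Anosov elements is shared by the iwip elements and the hyperbolic elements (both are defined in Section \ref{sec iwip}). The role of the Torelli group is played by the kernel $\T_n$ of the natural epimorphism $\pi:\aut(F_n)\to\GL_n(\Z)$, which Magnus showed to be finitely generated. After the work of Rivin and Kapovich on $\aut(F_n)$ \cite{Ri1,Ri2}, Lubotzky and Meiri \cite{LuMe3} proved that for $n\ge3$ all the elements of $\T_n$ outside an exponentially small set are both iwip and hyperbolic. Their proof works with double and triple covers. It relies on the arithmeticity theorem of Grunewald and Lubotzky \cite{GL}, on sieve estimates which come from expansion in finite quotients \cite{Ri1,LuMe1}, and on the theorem of Bestvina and Handel \cite{BH} that a non-hyperbolic iwip comes from a surface. There is now also a geometric route, which applies to many more subgroups. The group $\out(F_n)$ acts on a Gromov hyperbolic graph whose loxodromic elements are the hyperbolic iwips (a result of Mann and Reynolds, see \cite{TT,DT}), and $\T_n$ contains such elements \cite{CP}, so one can apply the theory of random walks on hyperbolic spaces \cite{CM,MT}. This route rests on train tracks and on the hyperbolicity of the free factor complex.

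The purpose of this note is to prove the theorem of Lubotzky and Meiri using only textbook facts. Each subgroup of index two in $F_n$ gives a homomorphism $\T_n\to\GL_{n-1}(\Z)$. We show that if an automorphism is not iwip, or is not hyperbolic, then under one of these homomorphisms some power of it has a reducible characteristic polynomial. For iwips, the point is that we allow the index two subgroup not to contain the invariant free factor, and this makes triple covers unnecessary. For hyperbolicity, the point is that the leading term of the Magnus expansion of a fixed word forces $1$ to be an eigenvalue, and this replaces the Bestvina--Handel theorem. Reducibility, in turn, implies a single polynomial equation in the entries of the matrix, and a few unipotent matrices in the image suffice to make its solutions exponentially rare.

Several of the ingredients are borrowed. The homomorphisms are those of \cite{GL}, and the plan of testing characteristic polynomials on covers is that of \cite{MS,LuMe2,LuMe3}. Exponential decay on subvarieties is known in far greater generality than we need \cite{Ao,LuMe1,BB}. Our proof of it gets a spectral gap by the method of Furstenberg \cite{Fu} and Shalom \cite{Sha} and then passes from the gap to subvarieties, as Becker and Breuillard do in \cite{BB}. For the use of constant terms to turn reducibility into an equation, compare \cite{Ri1}. The eigenvalue criterion for hyperbolicity (Proposition \ref{hyperbolic}) appears to be new. The closest works we know are Shpilrain's matrix description of fixed points modulo $F_n''$ \cite{Shp}, and the paper of Johnson and Le \cite{JL}, where the same tensor powers are used to construct invariant orderings.

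Section \ref{sec char} contains the random walk estimate and Section \ref{sec rep} constructs the homomorphisms. In Section \ref{sec iwip} we prove the two criteria and deduce the main result, Theorem \ref{main}.

\section{Characteristic polynomials}\label{sec char}

Let $d\ge2$ and $G:=\SL_d(\R)$. For $i\ne j$ let $e_{ij}(t)$ be the elementary matrix with $t$ in position $(i,j)$. Recall that these matrices generate $G$ and that $G$ is perfect. By a \emph{polynomial representation} we mean a finite dimensional real representation of $\GL_d(\R)$ whose matrix coefficients are polynomials in the entries.

Throughout this section $\Gamma$ is a group with a finite symmetric generating set $\Sigma$, and $\rho:\Gamma\to\GL_d(\Z)$ is a homomorphism whose image contains $e_{ij}(2)$ for all $i\neq j$. The group $\Gamma$ acts on every polynomial representation through $\rho$. Our aim is to show that the set
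$$T_\rho:=\left\{\gamma\in\Gamma\ :\ \begin{array}{l}\text{the characteristic polynomial of $\rho(\gamma^m)$}\\ \text{is reducible over $\Q$ for some $m\ge1$}\end{array}\right\}$$
is exponentially small.

\begin{lemma}\label{measure}
Let $U\neq0$ be a polynomial representation in which $G$ fixes no non-zero vector. Then $\Gamma$ preserves no Borel probability measure on the projective space $\PP(U)$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ preserves $\nu$. Fix $i\ne j$, put $u(t):=e_{ij}(t)$, and let $Y_{ij}\subseteq\PP(U)$ be the closed set of lines which are fixed pointwise by every $u(t)$. For $0\ne v\in U$, the vector $u(t)v$ is a non-zero polynomial in $t$. If its leading term is $t^sv'$, then for every $a\in\R$
$$u(a)v'=\lim_{t\to\infty}t^{-s}u(t+a)v=v'.$$
So $u(t)[v]$ tends to the point $[v']$ of $Y_{ij}$ as $t\to\infty$. Since $u(2)$ preserves $\nu$, dominated convergence gives
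$$\int\dist(z,Y_{ij})\,d\nu(z)=\lim_{k\to\infty}\int\dist(u(2k)z,Y_{ij})\,d\nu(z)=0.$$
Hence each of the finitely many sets $Y_{ij}$ has full measure. But their intersection is empty, because the elementary matrices generate $G$.
\end{proof}

\begin{lemma}\label{gap}
Let $E$ be a polynomial representation and let $X$ be the set of subspaces of $E$ which are not $G$-invariant. There is $\lambda<1$ such that, if $w_k'$ is an independent copy of $w_k$, then
$$\prob(w_kW=w_k'W)\le\lambda^{2k}\qquad\text{for all $W\in X$ and all $k$.}$$
\end{lemma}

\begin{proof}
We may assume that $X$ is not empty. As $G$ is normal in $\GL_d(\R)$, the group $\Gamma$ permutes $X$. The operator $A:=|\Sigma|^{-1}\sum_{s\in\Sigma}s$ on $\ell^2(X)$ is self-adjoint of norm at most $1$, and $A^k\delta_W$ is the distribution of $w_kW$. The probability in question is therefore $\|A^k\delta_W\|^2$, and it is enough to prove that $\|A\|<1$.

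Suppose that $\|A\|=1$. Since $|\langle Ah,h\rangle|\le\langle A|h|,|h|\rangle$, there are non-negative unit vectors $h_i$ with $\langle Ah_i,h_i\rangle\to1$. Then
$$|\Sigma|^{-1}\sum_{s\in\Sigma}\|sh_i-h_i\|^2=2-2\langle Ah_i,h_i\rangle\to0,$$
so $\|\gamma h_i-h_i\|\to0$ for every $\gamma\in\Gamma$. By Cauchy--Schwarz, the probability measures $h_i^2$ on $X$ satisfy
\begin{equation}\label{almost}
\|\gamma h_i^2-h_i^2\|_1\le2\|\gamma h_i-h_i\|\to0.
\end{equation}

Let $U:=\Lambda E/(\Lambda E)^G$ be the exterior algebra of $E$ modulo its $G$-fixed vectors, which is again a polynomial representation. If $v\in\Lambda E$ has a $G$-fixed image in $U$, then $g\mapsto gv-v$ is a homomorphism from the perfect group $G$ to the abelian group $(\Lambda E)^G$, so it is trivial. Thus $G$ fixes no non-zero vector of $U$. If $f_1,\ldots,f_r$ is a basis of some $W\in X$, then $f_1\wedge\cdots\wedge f_r$ determines $W$, so it is not $G$-fixed and its image spans a line in $U$. This defines a $\Gamma$-equivariant map $X\to\PP(U)$. Push the measures $h_i^2$ forward to the compact space $\PP(U)$ and take a weak-$*$ limit point. By \eqref{almost} the limit is a $\Gamma$-invariant probability measure, contrary to Lemma \ref{measure}.
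\end{proof}

\begin{prop}\label{variety}
Let $P$ be a non-zero homogeneous real polynomial in the entries of a $d\times d$ matrix. Then $\{\gamma\in\Gamma : P(\rho(\gamma))=0\}$ is exponentially small.
\end{prop}

\begin{proof}
Let $E$ be the space of homogeneous polynomials of the same degree as $P$, with the action $(gf)(y):=f(yg)$. For a subspace $W\le E$ put
$$V(W):=\{\gamma\in\Gamma : f(\rho(\gamma))=0\text{ for all }f\in W\}.$$
Note that $ab\in V(W)$ if and only if $a\in V(bW)$. Moreover, if $W\ne0$ is $G$-invariant then $V(W)$ is empty. Indeed, if $\gamma\in V(W)$ then every $f\in W$ vanishes on $\rho(\gamma)G$. By homogeneity $f$ vanishes on all positive multiples of these matrices, which form an open set, and so $f=0$.

For $1\le r\le\dim E$ denote
$$p_r(k):=\sup\{\prob(w_k\in V(W)) : \dim W\ge r\}.$$
We show by descending induction on $r$ that $p_r(k)$ decays exponentially in $k$. The proposition is then obtained by taking $r=1$ and $W=\R P$.

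For $r=\dim E$ we have $p_r=0$, since $E$ is $G$-invariant. Let $r<\dim E$ and $\dim W\ge r$. We may assume that $W$ is not $G$-invariant. Let $a,b,b'$ be independent, with $a$ distributed as $w_k$ and $b,b'$ as $w_l$. Given $a$, the events $ab\in V(W)$ and $ab'\in V(W)$ are independent and equally likely. So by Cauchy--Schwarz,
\begin{align*}
\prob(w_{k+l}\in V(W))^2&\le\prob\big(ab\in V(W)\text{ and }ab'\in V(W)\big)\\
&=\prob\big(a\in V(bW+b'W)\big).
\end{align*}
Now condition on $b$ and $b'$. Either $bW=b'W$, which has probability at most $\lambda^{2l}$ by Lemma \ref{gap}, or $\dim(bW+b'W)\ge r+1$. Therefore
$$p_r(k+l)^2\le\lambda^{2l}+p_{r+1}(k).$$
Taking $l=k$ and $l=k+1$ completes the induction.
\end{proof}

It remains to find an equation which holds on $T_\rho$.

\begin{prop}\label{reducible}
The set $T_\rho$ is exponentially small.
\end{prop}

\begin{proof}
Only finitely many roots of unity have degree at most $2^d$ over $\Q$. Let $q$ be an even common multiple of their orders and define
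$$P(y):=\prod_{l=1}^{d-1}\det\Big(\Lambda^l(y^{dq})-(\det y)^{lq}I\Big).$$
The entries of the $l$-th matrix are homogeneous of degree $ldq$, so $P$ is homogeneous. At $y=\diag(2,1,\ldots,1)$ that matrix is diagonal, with non-zero diagonal entries $2^{dq}-2^{lq}$ and $1-2^{lq}$. Hence $P\ne0$.

Let $\gamma\in T_\rho$ and $g:=\rho(\gamma)$. By Gauss's lemma, the characteristic polynomial of some $g^m$ is a product of two monic integer polynomials of degrees $l$ and $d-l$, where $0<l<d$. Their constant terms are $\pm1$, because $\det g=\pm1$. So some product $\zeta$ of $l$ eigenvalues of $g$ satisfies $\zeta^m=\pm1$. This root of unity is an eigenvalue of $\Lambda^lg$, an integer matrix of size at most $2^d$, and therefore $\zeta^q=1$. Thus $1=(\det g)^{lq}$ is an eigenvalue of $\Lambda^l(g^{dq})$, and $P(g)=0$. Now apply Proposition \ref{variety}.
\end{proof}

\section{Grunewald--Lubotzky representations}\label{sec rep}

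From now on $n\ge3$ and $d:=n-1$. Let $K$ be a subgroup of index two in $F_n$. We say that a basis $x_1,\ldots,x_n$ of $F_n$ is \emph{adapted} to $K$ if $x_1,\ldots,x_d\in K$ and $x_n\notin K$. Every basis is adapted to exactly one such subgroup. Conversely, every $K$ has an adapted basis: order any basis so that $x_n\notin K$, and replace $x_i$ by $x_ix_n$ whenever $i\le d$ and $x_i\notin K$.

The squares of the elements of $F_n\setminus K$ generate a normal subgroup $N_K$ of $F_n$ which is contained in $K$. Put $M_K:=K/N_K$.

\begin{lemma}\label{module}
The group $M_K$ is abelian, and conjugation by an element of $F_n\setminus K$ acts on it as $-1$. If $x_1,\ldots,x_n$ is adapted to $K$, then the images $\bar x_1,\ldots,\bar x_d$ form a $\Z$-basis of $M_K$.
\end{lemma}

\begin{proof}
For $u\in K$ and $x\notin K$ we have $x^2\equiv(xu)^2\equiv1$ modulo $N_K$, so $xux^{-1}\equiv u^{-1}$. Thus inversion is an automorphism of $M_K$, and $M_K$ is abelian. Since $K$ is generated by $x_n^2$ and the conjugates of $x_1,\ldots,x_d$, the elements $\bar x_i$ generate $M_K$. To see that they are independent, let $F_n$ act on $\Z^d$, with $x_1,\ldots,x_d$ acting as the translations by the unit vectors and $x_n$ as $z\mapsto-z$. Each element outside $K$ acts as an involution $z\mapsto a-z$, so $N_K$ acts trivially, while the $\bar x_i$ act as independent translations.
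\end{proof}

As $K$ contains $F_n'$, every element of $\T_n$ preserves $K$, and hence also $N_K$. We obtain a homomorphism
$$\rho_K:\T_n\to\aut(M_K)\cong\GL_d(\Z).$$
Its definition involves no basis, so characteristic polynomials may be computed in any adapted basis. By Lemma \ref{module}, $\rho_K$ sends inner automorphisms to $\pm I$. In place of the arithmeticity of the image we need only the following computation.

\begin{lemma}\label{image}
With respect to an adapted basis, $\rho_K(\T_n)$ contains $e_{ij}(2)$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The automorphism which sends $x_j$ to $x_jx_i(x_nx_i^{-1}x_n^{-1})$ and fixes the other generators lies in $\T_n$. It sends $\bar x_j$ to $\bar x_j+2\bar x_i$.
\end{proof}

\section{Iwip and hyperbolic elements}\label{sec iwip}

An automorphism of $F_n$ is \emph{iwip} (irreducible with irreducible powers) if none of its positive powers maps a non-trivial proper free factor to a conjugate of itself. It is \emph{hyperbolic} if none of its positive powers maps a non-trivial element to a conjugate of itself.

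Suppose that $\varphi\in\T_n$ lacks one of these properties. Composing a suitable power $\varphi^m$ with an inner automorphism, we get $\psi\in\T_n$ which preserves a non-trivial proper free factor or fixes a non-trivial element, and
\begin{equation}\label{sign}
\rho_K(\psi)=\pm\rho_K(\varphi^m)\qquad\text{for every }K.
\end{equation}
We treat the two possibilities in turn.

\begin{prop}\label{iwip}
If $\psi\in\T_n$ preserves a non-trivial proper free factor $H$, then the characteristic polynomial of $\rho_K(\psi)$ is reducible for some subgroup $K$ of index two.
\end{prop}

\begin{proof}
Choose a basis $x_1,\ldots,x_n$ such that $H$ is generated by a subset of it which contains $x_1$ but not $x_2$. Let $K$ be the subgroup to which this basis is adapted.\footnote{If $H$ has rank $n-1$, then $x_n\in H$ and $K$ does not contain $H$. The covers used in \cite{LuMe3} always contain $H$, and it is this case which requires index three there.} Since $n\ge3$, both $x_1$ and $x_2$ lie in $K$. The image of $H\cap K$ in $M_K$ is $\psi$-invariant and contains $\bar x_1$. An element of $H\cap K$ is a word without $x_2$ in which $x_n$ has even exponent sum, so the $\bar x_2$-coordinate of its image is zero. Hence the image of $H\cap K$ spans a non-zero proper invariant subspace of $M_K\otimes\Q$.
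\end{proof}

For fixed elements we use the classical expansion of Magnus \cite{Mag}, whose short proof we include. All tensor products below are over $\Z$.

\begin{lemma}[Magnus]\label{magnus}
Let $L$ be a free group of any rank, and let $\psi\in\aut(L)$ fix an element $v\ne1$. Then $\psi$ fixes a non-zero element of $(L/L')^{\otimes r}$ for some $r\ge1$.
\end{lemma}

\begin{proof}
Take a non-commuting variable $Y$ for each element $y$ of a basis of $L$. The rule $y\mapsto1+Y$ defines a homomorphism $\mu$ from $L$ to the units of the ring of integral power series in these variables. Identify the homogeneous polynomials of degree $r$ with $(L/L')^{\otimes r}$, so that the linear term of $\mu(u)$ is the class of $u$ in $L/L'$.

Write $v=y_1^{a_1}\cdots y_s^{a_s}$ with $a_i\ne0$ and $y_i\ne y_{i+1}$. The coefficient of $Y_1\cdots Y_s$ in $\mu(v)$ is $a_1\cdots a_s\ne0$. So $\mu(v)-1$ has a non-zero homogeneous part $\omega$ of least degree $r\ge1$. The series $\mu(\psi(v))$ is obtained from $\mu(v)$ by substituting $\mu(\psi(y))-1$ for each $Y$. The substituted series has no constant term and its linear term is the class of $\psi(y)$. Therefore the part of degree $r$ of $\mu(\psi(v))$ is $\psi^{\otimes r}(\omega)$. As $\psi(v)=v$, it equals $\omega$.
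\end{proof}

\begin{prop}\label{hyperbolic}
If $\psi\in\T_n$ fixes an element $v\ne1$, then $1$ is an eigenvalue of $\rho_K(\psi)$ for some subgroup $K$ of index two. In particular, the characteristic polynomial of $\rho_K(\psi)$ is reducible.
\end{prop}

\begin{proof}
The image of $v$ in $\Z^n$ is a multiple of the first vector of some basis of $\Z^n$. Since $\pi$ is onto, this basis lifts to a basis $x_1,\ldots,x_n$ of $F_n$. Let $K$ be the subgroup to which it is adapted, and let $L\le K$ consist of the words in which $x_n$ has exponent sum zero. Then $v\in L$ and $\psi(L)=L$.

The group $L$ is free on the elements $x_n^ax_ix_n^{-a}$, where $a\in\Z$ and $1\le i\le d$. So, with $t$ acting as conjugation by $x_n$, the group $L/L'$ is a free $\Z[t^{\pm1}]$-module on the classes of $x_1,\ldots,x_d$. Since $\psi(x_n)\in x_nL$, the action of $\psi$ on $L/L'$ commutes with $t$ and is given by a $d\times d$ matrix $B(t)$ over $\Z[t^{\pm1}]$. The natural maps from $L/L'$ to $F_n/F_n'$ and to $M_K$ commute with $\psi$. In coordinates they are the substitutions $t=1$ and $t=-1$, respectively. Hence
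$$B(1)=I\qquad\text{and}\qquad B(-1)=\rho_K(\psi).$$

Let $r$ be given by Lemma \ref{magnus}. The group $(L/L')^{\otimes r}$ is a free module of rank $d^r$ over the integral domain $\Z[t_1^{\pm1},\ldots,t_r^{\pm1}]$, where $t_i$ acts as $t$ on the $i$-th factor. The automorphism $\psi$ acts on it by the Kronecker product of $B(t_1),\ldots,B(t_r)$ and fixes a non-zero vector. Therefore
$$\det\big(B(t_1)\otimes\cdots\otimes B(t_r)-I\big)=0$$
identically in the independent variables $t_1,\ldots,t_r$. Substituting $t_1=-1$ and $t_2=\cdots=t_r=1$ gives $\det(\rho_K(\psi)-I)^{d^{r-1}}=0$. The last assertion follows because $d\ge2$.
\end{proof}

The theorem of Lubotzky and Meiri is now immediate.

\begin{thm}\label{main}
For every $n\ge3$, the set $Z$ of elements of $\T_n$ which are not iwip or are not hyperbolic is exponentially small in $\T_n$.
\end{thm}

\begin{proof}
By \eqref{sign} and Propositions \ref{iwip} and \ref{hyperbolic}, $Z$ is contained in the union of the sets $T_{\rho_K}$, where $K$ runs over the $2^n-1$ subgroups of index two in $F_n$. Each of these sets is exponentially small by Lemma \ref{image} and Proposition \ref{reducible}.
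\end{proof}

\end{document}
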